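\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\TT}{\mathbf T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}
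\DeclareMathOperator{\NRL}{NRL}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Non-rigid families of hypersurfaces]{Non-rigid families of hypersurfaces and Thom--Sebastiani sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-rigid families of nondegenerate ample hypersurfaces in an arbitrary projective toric variety: they are Thom--Sebastiani sums $f(x)+g(y)$. The non-rigid locus of the moduli space is therefore an explicit finite union of linear sections, and Shafarevich finiteness holds outside it. For a smooth projective toric variety other than projective space this locus is empty, so the theorem of Parshin and Arakelov holds there in every dimension. For projective space we obtain a logarithmic form of a conjecture of Zuo, in all degrees and dimensions. By a different method we prove the conjecture itself for quartic surfaces, and its analogue for cubic fourfolds.
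\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Parshin \cite{Par} and Arakelov \cite{Ara} proved that a fixed complex curve carries only finitely many non-isotrivial smooth families of curves of a given genus $g\ge2$. Their proof has two halves, \emph{boundedness} and \emph{rigidity}. When the fibres have higher dimension the second half is false, and the problem becomes that of finding all the exceptions.

A family with moduli map $B\to\cM$ is \emph{non-rigid} if this map extends to a map $B\times T\to\cM$ which is generically finite onto its image, with $B$ and $T$ of positive dimension. Chen, Hu, Sun and Zuo \cite{CHSZ} denote the union of the images of such families by $\NRL(\cM)$. They ask two questions, which we paraphrase.

\begin{description}
\item[Question (A)] \emph{Must a family through a general point of $\cM$ be rigid?}
\item[Question (B)] \emph{What is the Zariski closure of $\NRL(\cM)$?}
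\end{description}

In this paper we determine the set $\NRL(\cM)$ itself, and the equations of all non-rigid families, for hypersurfaces in toric varieties which are transverse to the boundary. We do the same for smooth quartic surfaces and smooth cubic fourfolds.

\subsection{Previous and motivating results}
After the work of Faltings \cite{Fal}, non-rigid families of $K3$ surfaces and of abelian varieties were classified by Saito and Zucker \cite{SZ} and by Saito \cite{Sai}. In both cases the period map is dominant. For other moduli spaces with a Torelli theorem, \cite{CHSZ} shows that $\NRL(\cM)$ lies in the Hodge locus when the derived Mumford--Tate group is simple, and in a proper closed subset under a further hypothesis. Engel, Lin and Tayou \cite{ELT} prove finiteness for Hodge generic families of hypersurfaces. These theorems do not identify the exceptional locus. There are also sufficient conditions for rigidity in terms of the Yukawa coupling \cite{VZ} or of a degenerate fibre \cite{SYZ}.

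Viehweg and Zuo \cite{VZ} constructed non-rigid families of hypersurfaces by adding forms in disjoint sets of variables. Zuo predicted that for surfaces there are no others.

\begin{conjecture}[{\cite[Conjecture 7.3.3]{Zuo}}]
Up to a projective transformation, every non-rigid family of smooth surfaces of degree $d\ge4$ in $\PP^3$ has the form $f(x_1,x_2)+g(y_1,y_2)=0$.
\end{conjecture}

\subsection{Main results}

\subsubsection{Rigidity and finiteness}
Let $\Delta$ be a lattice polytope, placed at height one in a lattice $M$ of rank $\dim\Delta+1$, and let $\PP_\Delta$ be its polarized toric variety. A polynomial $F=\sum_{m\in\Delta\cap M}c_mx^m$ is \emph{nondegenerate} if its zero locus meets every torus orbit of $\PP_\Delta$ transversally. Let $\cM_\Delta$ be the stack of these polynomials modulo the torus. After a finite \'etale base change, any family can be \emph{normalized} by setting certain coefficients equal to $1$ (see \S\ref{ss:moduli}).

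\begin{theorem}[=Theorem \ref{t:product}]\label{i:product}
Let $F$ be a normalized family of nondegenerate polynomials over a product $B_1\times B_2$. Then
\[
F(s,t)=F_1(s)+F_2(t),
\]
where $F_1$ and $F_2$ are supported in complementary subspaces of $M_\QQ$.
\end{theorem}

Thus, after a monomial change of coordinates, $F_1$ and $F_2$ have no variable in common. There is no hypothesis on $\Delta$, on the monodromy, or on the degenerate fibres.

A \emph{splitting} of $\Delta$ is a pair of nonempty faces $\Delta_1,\Delta_2$ with complementary linear spans which together contain all the vertices. It is \emph{essential} if both sets $\Delta_i\cap M$ are linearly dependent. Let $\cM_{\Delta_1,\Delta_2}\subset\cM_\Delta$ be the closed locus of polynomials supported in $\Delta_1\cup\Delta_2$. The next theorem answers Questions (A) and (B) for $\cM_\Delta$.

\begin{theorem}[=Corollary \ref{c:nrl} and Theorem \ref{t:finite}]\label{i:nrl}
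The locus $\NRL(\cM_\Delta)$ is the union of the $\cM_{\Delta_1,\Delta_2}$ over the essential splittings of $\Delta$. Over a fixed smooth curve there are only finitely many non-isotrivial families not contained in this locus.
\end{theorem}

\begin{corollary}[=Corollary \ref{c:smooth}]
Let $P$ be a smooth projective toric variety other than a projective space, with an ample line bundle $L$. Every non-isotrivial family of nondegenerate members of $|L|$ is rigid. Up to isomorphism, a fixed smooth curve carries only finitely many such families.
\end{corollary}

We also show that a non-isotrivial family with primitive indecomposable general member is determined by its homotopy class (Theorem \ref{t:homotopy}). This is an analogue of the rigidity theorem of Imayoshi and Shiga \cite{IS} for curves.

\subsubsection{Hypersurfaces in projective space}
For $\PP_\Delta=\PP^{N-1}$, Theorem \ref{i:product} gives the conclusion of Zuo's conjecture, in all degrees and dimensions, for families which stay transverse to a coordinate simplex (Corollary \ref{c:projective}). In two cases we remove the simplex. Write $\cM_{d,r}$ for the moduli stack of smooth hypersurfaces of degree $d$ and dimension $r$.

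\begin{theorem}[=Theorem \ref{t:quartic}]\label{i:quartic}
Zuo's conjecture holds for $d=4$. More precisely, $\NRL(\cM_{4,2})$ is the irreducible surface of quartics $f(x_1,x_2)+g(y_1,y_2)$. Likewise $\NRL(\cM_{3,4})$ is the irreducible surface of cubics $f(x_1,x_2,x_3)+g(y_1,y_2,y_3)$.
\end{theorem}

Products of Shimura curves are Zariski dense in the period space of $K3$ surfaces of degree four. Theorem \ref{i:quartic} shows that only one of them gives a product family of smooth quartics.

We do not prove Zuo's conjecture for $d\ge5$ without the simplex. A simplex chosen at random becomes tangent to the fibres along curves of $B_1\times B_2$ which need not be horizontal or vertical, so Theorem \ref{i:product} does not apply to it.

\subsection{A dictionary: period maps and Mellin transforms}
To prove Theorem \ref{i:product} we replace the period map by the integrals $\int x^\beta e^{-F}\,dx/x$, with $\beta$ variable. They define a vector space $H(F)$ over $\CC(\beta)$, on which $M$ acts by shifting $\beta$. The table compares the two approaches.

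\begin{center}\small
\begin{tabular}{|p{6.1cm}|p{6.6cm}|}
\hline
\textbf{Period maps, as in \cite{CHSZ}} & \textbf{Mellin transforms}\\ \hline
One variation of Hodge structure & One local system for every $\beta$\\ \hline
The Mumford--Tate group is simple at a very general point & $\End H(F)$ has no nontrivial invariant subalgebra, for every primitive indecomposable $F$\\ \hline
The Hodge locus & The locus of Thom--Sebastiani sums\\ \hline
\end{tabular}
\end{center}

The module $H(F)$ is classical \cite{GKZ,LoSa}. Controlling the monodromy of a family by twisting with all characters is an idea of Lawrence and Sawin \cite{LS}, who used it on abelian varieties. In that setting Kr\"amer \cite{Kra} and Javanpeykar, Kr\"amer, Lehn and Maculan \cite{JKLM} detect tensor decompositions on the Gauss map, and we follow the same principle. In the toric case the boundary makes new decompositions possible, and the main step is to show that the facets of $\Delta$ account for all of them. The use of Deligne's tensor decomposition on cyclic covers, with which the proof of Theorem \ref{i:quartic} begins, was proposed in \cite[\S7.3]{Zuo}.

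\subsection{Organization of the paper}
\begin{itemize}
\item \textbf{Section \ref{s:prelim}} defines $\cM_\Delta$ and the Mellin transform.
\item \textbf{Section \ref{s:structure}} determines the invariant subalgebras of $\End H(F)$ for a single indecomposable polynomial.
\item \textbf{Section \ref{s:rigidity}} deduces the rigidity and finiteness theorems and gives examples.
\item \textbf{Section \ref{s:quartic}} treats quartic surfaces and cubic fourfolds. It is independent of the other sections.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

This section fixes notation and recalls the standard properties of the Mellin transform. The base of a family is always a smooth connected quasi-projective complex variety.

\subsection{Nondegenerate hypersurfaces and their moduli}\label{ss:moduli}
Let $M$ be a lattice of rank $N$ with a surjection $\deg:M\to\ZZ$. Let $\Delta$ be a lattice polytope of dimension $N-1$ in the hyperplane $\deg=1$, and let $\sigma$ be the cone over it. Put
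\[
S=\CC[\sigma\cap M],\qquad \PP_\Delta=\Proj S,\qquad \TT=\Hom(M,\mathbb G_m).
\]
For $\eta\in M_\CC^\vee$ let $\theta_\eta$ be the derivation $x^m\mapsto\eta(m)x^m$. A polynomial $F=\sum c_mx^m\in S_1$ is nondegenerate if and only if none of its restrictions to the faces of $\Delta$, including $\Delta$ itself, has a critical point on $\TT$. Equivalently, the map
\[
\gamma_F:\Spec S\longrightarrow M_\CC,\qquad x\longmapsto\sum_m c_mx^m\cdot m,
\]
whose coordinates are the $\theta_\eta F$, is finite. It is the affine form of the logarithmic Gauss map \cite{Kap}.

Let $U\subset S_1$ be the open set of nondegenerate polynomials, and let $\cM_\Delta=[U/\TT]$. The coefficients at the vertices of $\Delta$ do not vanish on $U$. Fix $N$ linearly independent vertices. Let $U^\circ\subset U$ be the locus where their coefficients equal $1$, and let $\mu\subset\TT$ be the finite group on which they are trivial. Then $\cM_\Delta=[U^\circ/\mu]$.

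A \emph{normalized family} is a morphism $B\to U^\circ$. It is isotrivial exactly when it is constant. A finite \'etale cover of $B_1\times B_2$ is dominated by a product of finite \'etale covers, so normalization preserves product bases.

\begin{definition}
Let $A$ be the support of $F\in U$. We call $F$ \emph{primitive} if $A$ generates $M$. We call $F$ \emph{decomposable} if $A=A_1\sqcup A_2$, with both parts nonempty and $M_\QQ=\QQ A_1\oplus\QQ A_2$.
\end{definition}

\begin{lemma}\label{l:sum}
Let $A=\bigsqcup A_j\subset\Delta\cap M$ contain the vertices of $\Delta$, and assume $M_\QQ=\bigoplus\QQ A_j$. Then the convex hull $\Delta_j$ of $A_j$ is a face of $\Delta$. A sum $\sum f_j$, with $f_j$ supported in $A_j$, is nondegenerate and normalized if and only if each $f_j$ is so for the polytope $\Delta_j$ and the lattice $\ZZ A_j$.
\end{lemma}

\begin{proof}
The cone $\sigma$ is the product of the cones over the $\Delta_j$, so its faces are the products of their faces. After an isogeny of tori, which does not affect nondegeneracy, the $f_j$ involve disjoint sets of variables. Finally, those of the $N$ chosen vertices which lie in $A_j$ form a basis of $\QQ A_j$.
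\end{proof}

\subsection{The Mellin transform}
Let $\CC[\beta]$ be the coordinate ring of $M_\CC$ and $k$ its fraction field. Write $\beta_\eta$ for the linear function $\eta$. For $F\in U$, let $\cH(F)$ be the space $S$ with the $\CC[\beta]$-module structure
\[
\beta_\eta\cdot r=(\theta_\eta F)\,r-\theta_\eta r .
\]
This is the action of $-\theta_\eta$ on $re^{-F}$.

The associated graded module for the degree filtration is $S$, with $\CC[\beta]$ acting through $\gamma_F^*$. It is free of finite rank, since $S$ is Cohen--Macaulay \cite{Hoc} and $\gamma_F$ is finite. A homogeneous basis $e_1,\dots,e_n$ of it is also a basis of $\cH(F)$. By induction on $j$, each $r\in S_j$ can be written as $\sum p_ie_i$ with $\deg p_i\le j-\deg e_i$. We put
\[
H(F)=\cH(F)\otimes_{\CC[\beta]}k .
\]

For $m\in M$ let $\tau_m$ be the automorphism $p(\beta)\mapsto p(\beta+m)$ of $k$. If $m\in\sigma$, multiplication by $x^m$ is an injective $\tau_m$-semilinear endomorphism of $\cH(F)$, so it is bijective on $H(F)$. We obtain a semilinear action of $M$ on $H(F)$, again written $\tau_m$. The group $M$ acts on $\End_kH(F)$ by conjugation. The word \emph{invariant} will refer to these actions.

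As $F$ varies, the modules $\cH(F)$ form a vector bundle $\cH$ on $U\times M_\CC$, defined over $\QQ$. It has the integrable connection $\nabla_{\partial/\partial c_a}=\partial/\partial c_a-x^a$ along $U$, which commutes with multiplication by $x^m$. Let $\cH_k$ be its restriction to $U_k$. A horizontal map has constant rank, so the $\tau_m$ are horizontal semilinear automorphisms of $\cH_k$.

\begin{lemma}\label{l:regular}
For every $b\in M_\CC$, the connection $\cH_b=\cH|_{U\times\{b\}}$ has regular singularities.
\end{lemma}

\begin{proof}
The ring $S$ is finite over $\CC[S_1]$, so finitely many classes $[x^m]$ generate $\cH_b$ as a $D$-module. Write $\partial_a=\nabla_{\partial/\partial c_a}$ for $a\in\Delta\cap M$. The class $[x^m]$ is killed by $\prod\partial_a^{p_a}-\prod\partial_a^{q_a}$ whenever $\sum p_aa=\sum q_aa$. It is also killed by $\sum\eta(a)c_a\partial_a+\eta(b+m)$ for all $\eta$. Thus $\cH_b$ is a quotient of a finite sum of $A$-hypergeometric systems whose configuration lies in an affine hyperplane. Such systems are regular holonomic for every parameter \cite[Chapter II, \S6]{Hot}.
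\end{proof}

\section{Invariant subalgebras and Thom--Sebastiani sums}\label{s:structure}

In this section we fix a primitive $F\in U$ and write $H=H(F)$. We diagonalize the action of $M$ near $\beta=\infty$, where its eigenvalues are the points of the generic fibre of $\gamma_F$. An invariant subalgebra makes this fibre a product of two sets (Proposition \ref{p:grid}), and such a product forces $F$ to decompose (Proposition \ref{p:split}). Together these prove the following theorem.

\begin{theorem}\label{t:simple}
If $F$ is primitive and indecomposable, the only invariant $k$-subalgebras of $\End_kH$ are $k$ and $\End_kH$.
\end{theorem}

\subsection{Diagonalization at infinity}
Let $\beta_0$ be the linear function $\deg$, so that $\gamma_F^*\beta_0=F$, and put $\hbar=1/\beta_0$. Then $k=k_0(\hbar)$, where $k_0$ is the field of homogeneous rational functions of degree zero. Through $\gamma_F^*$, the field $K_0=\CC(\PP_\Delta)$ is an extension of $k_0$ of degree $n$. The functions $\xi^m=x^m/F^{\deg m}$ generate $K_0$ and define a point $\xi\in\TT(K_0)$.

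Choose a finite Galois extension $k_1/k_0$ which splits $K_0$. Its group $G$ acts transitively on the set $I$ of the $n$ embeddings $K_0\to k_1$ over $k_0$. Let $\xi_i\in\TT(k_1)$ be the image of $\xi$ under $i\in I$.

\begin{lemma}\label{l:distinct}
If $i\ne j$, then $\xi_i/\xi_j\notin\TT(\CC)$. In particular $\xi_i/\xi_j$ is not torsion.
\end{lemma}

\begin{proof}
Suppose $\xi_i=\zeta\xi_j$ with $\zeta\in\TT(\CC)$. Since $F(\xi_i)=F(\xi_j)=1$, the function $F(\zeta x)/F(x)\in K_0$ equals $1$. Hence $\zeta^m=1$ on the support of $F$. By primitivity $\zeta=1$, and so $i=j$.
\end{proof}

Put $\hat k=k_1((\hbar))$. The automorphism $\tau_m$ of $k$ preserves the $\hbar$-adic valuation and acts trivially on its residue field $k_0$. It therefore extends uniquely to a continuous automorphism of $\hat k$ which is trivial on the residue field $k_1$. These extensions commute with each other and with $G$, and
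\begin{equation}\label{e:shift}
\tau_m(a)/a\equiv1\pmod\hbar\qquad\text{for all }a\in\hat k^\times .
\end{equation}

Let $T$ be a $\tau_m$-semilinear bijection of a finite-dimensional $\hat k$-vector space $W$. We say that $W$ is \emph{pure of symbol} $\lambda\in k_1^\times$ if $T\equiv\lambda\pmod\hbar$ on some $T$-stable $k_1[[\hbar]]$-lattice. The following facts about formal difference equations are standard.

\begin{lemma}\label{l:formal}
\leavevmode
\begin{enumerate}
\item Suppose $T$ preserves a lattice, and its reduction is diagonalizable with pairwise distinct nonzero eigenvalues. Then the lattice is a direct sum of $T$-stable lattices of rank one.
\item Suppose $W=\bigoplus W_\lambda$, with $W_\lambda$ pure of symbol $\lambda$ and the $\lambda$ distinct. Then every $T$-stable subspace is the sum of its intersections with the $W_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
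(1) Let $A$ be the matrix of $T$, with $A(0)$ diagonal. By \eqref{e:shift}, a change of basis $1+\hbar^jP$ alters $A$ by $\hbar^j[A(0),P]$ modulo $\hbar^{j+1}$. The off-diagonal entries can thus be removed order by order.

(2) A subquotient of a pure space is pure of the same symbol. A nonzero space has at most one symbol. Indeed, given lattices $L,L'$ with symbols $\lambda,\lambda'$, rescale so that $L\subset L'$ and $L\not\subset\hbar L'$, and apply $T$ to a vector of $L\setminus\hbar L'$. Hence different $W_\lambda$ have no simple subquotient in common, which gives the assertion.
\end{proof}

\begin{proposition}\label{p:diagonal}
There is a decomposition $H\otimes_k\hat k=\bigoplus_{i\in I}H_i$ into invariant lines with the following properties.
\begin{enumerate}
\item The operator $\hbar^{\deg m}\tau_m$ has symbol $\xi_i^m$ on $H_i$, and $G$ permutes the $H_i$ as it permutes $I$.
\item If $M'\subset M$ has finite index, the only $M'$-stable subspaces of $H$ are $0$ and $H$.
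\item Grade $\End(H\otimes\hat k)$ by $\TT(k_1)$, giving $\Hom(H_j,H_i)$ the degree $\xi_i/\xi_j$. Then every invariant subspace is graded. The part of degree $1$ is the algebra $D$ of diagonal endomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the lattice spanned by the $\hbar^jr$ with $r\in S_j$ and $j\ge0$. The elements $\hbar^{\deg e_i}e_i$ are a basis of $L$, and $\hbar^jr\mapsto r/F^j$ identifies $L/\hbar L$ with $K_0\otimes_{k_0}k_1=k_1^I$. For $m\in\sigma$, the operator $T_m=\hbar^{\deg m}\tau_m$ preserves $L$ and reduces to multiplication by $\xi^m$. It is therefore bijective on $L$, and the same description holds for all $m\in M$.

By Lemma \ref{l:distinct}, the subgroups $\{m:\xi_i^m=\xi_j^m\}$ with $i\ne j$ have infinite index. So every subgroup of finite index contains an element $m_0$ for which the $\xi_i^{m_0}$ are pairwise distinct. Lemma \ref{l:formal} gives lines $H_i$, and shows that they are the only $\tau_{m_0}$-stable lines. The groups $M$ and $G$ commute with $\tau_{m_0}$, so they permute these lines. Reducing modulo $\hbar$ determines the permutations and proves (1).

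For (2), choose such an element in $M'$. The extension to $\hat k$ of an $M'$-stable subspace is then a $G$-stable sum of lines $H_i$, and $G$ is transitive. For (3), conjugation by $\tau_m$ has symbol $(\xi_i/\xi_j)^m$ on $\Hom(H_j,H_i)$. Apply Lemma \ref{l:formal}(2) successively to the elements of a basis of $M$.
\end{proof}

\subsection{Product structures on the generic fibre}

\begin{proposition}\label{p:grid}
Suppose $\End_kH$ has an invariant $k$-subalgebra $\cE$ other than $k$ and $\End_kH$. Then there are $G$-sets $I_1,I_2$, each with at least two elements, and an equivariant bijection $I=I_1\times I_2$, such that
\begin{equation}\label{e:grid}
\xi_{pq}\,\xi_{p'q'}\,\xi_{pq'}^{-1}\,\xi_{p'q}^{-1}\quad\text{is torsion for all }p,p'\in I_1\text{ and }q,q'\in I_2 .
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\cE$ is central simple. Its radical $\mathfrak r$ is invariant and nilpotent, so $\mathfrak rH$ is a proper invariant subspace. By Proposition \ref{p:diagonal}(2), $\mathfrak r=0$.

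The centre of $\cE$ is now a product of finite extensions $k'$ of $k$. A subgroup $M'$ of finite index preserves each factor. The branch divisor of $k'$ in $M_\CC$ is stable under translation by $M'$, which is Zariski dense, so it is empty. By purity of the branch locus and the simple connectedness of $M_\CC$, we get $k'=k$. The image of each central idempotent is $M'$-stable, so there is only one factor.

Let $\cE'$ be the commutant of $\cE$. Then $\End_kH=\cE\otimes\cE'$, and the two factors have degrees $n_1,n_2\ge2$ with $n_1n_2=n$. Extend scalars to $\hat k$. For a group homomorphism $w:\TT(k_1)\to\QQ$, let $\delta_w\in D$ act on $H_i$ by $w(\xi_i)$. Since $\cE$ is graded, $[\delta_w,\cE]\subset\cE$. Derivations of a central simple algebra are inner, so
\[
\delta_w=a_w+b_w\qquad\text{with }a_w\in\cE,\ b_w\in\cE' .
\]

By Lemma \ref{l:distinct} we can choose $w$ so that the $w(\xi_i)$ are pairwise distinct. Then $\delta_w$ generates $D$. The elements $a_w,b_w$ commute with $\delta_w$, so they lie in $D$. It follows that $D=D_1\otimes D_2$, where $D_1=D\cap\cE$ and $D_2=D\cap\cE'$. Since $\dim D_j\le n_j$, we have $\dim D_j=n_j$. The sets $I_j$ of minimal idempotents of $D_j$ are $G$-stable, and $I=I_1\times I_2$.

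Now let $w$ be arbitrary. The element $a_w$ commutes with $D_2$, and also with $D_1$ because $a_w=\delta_w-b_w$. Hence $a_w\in D_1$, and likewise $b_w\in D_2$. So $w(\xi_{pq})$ is the sum of a function of $p$ and a function of $q$. The element in \eqref{e:grid} is thus killed by every $w$, which means that it is torsion.
\end{proof}

\subsection{Splitting the polytope}
Let $\tilde K=k_1(\beta_0)$, and let $\tilde Y$ be the normalization of $M_\CC$ in $\tilde K$. Each $i\in I$ extends to a $k$-embedding of the fraction field of $S$ into $\tilde K$, and gives a finite map $\pi_i:\tilde Y\to\Spec S$. The image $x_i\in\TT(\tilde K)$ of the tautological point $x$ satisfies $x_i^m=\xi_i^m\beta_0^{\deg m}$.

For a facet $\varphi$ of $\sigma$, let $\nu_\varphi\in M^\vee$ be the primitive inward normal and $\beta_\varphi$ the corresponding linear function. Let $Z_\varphi\subset\Spec S$ be the toric divisor. Then $\dv(x^m)=\sum\nu_\varphi(m)Z_\varphi$, and $\gamma_F$ maps $Z_\varphi$ onto the hyperplane $\beta_\varphi=0$. These hyperplanes are pairwise distinct. The degree $n_\varphi$ of $Z_\varphi$ over its hyperplane is the multiplicity of the graded ring $\CC[\varphi\cap M]$, so it does not depend on $F$. Taking norms gives
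\begin{equation}\label{e:norm}
\prod_{i\in I}x_i^m=\mathrm{const}\cdot\prod_\varphi\beta_\varphi^{\,n_\varphi\nu_\varphi(m)} .
\end{equation}

Extend $m\mapsto d\log x_i^m$ to a $\tilde K$-linear map $\omega_i$ on $M\otimes\tilde K$. Let $\beta\in M\otimes k$ be the tautological vector. For every $i$ we have $\beta=\sum c_mx_i^m\cdot m$, and hence
\begin{equation}\label{e:lagrangian}
\omega_i(\beta)=\sum_mc_m\,dx_i^m=d\beta_0 .
\end{equation}

\begin{proposition}\label{p:split}
If $I=I_1\times I_2$ as in Proposition \ref{p:grid}, then $F$ is decomposable.
\end{proposition}

\begin{proof}
\emph{Step 1: the facets fall into two classes.} Let $E$ be a prime divisor of $\tilde Y$, and consider the orders $\ord_Ex_i\in M^\vee$. They all vanish unless $E$ lies over some hyperplane $\beta_\varphi=0$. In that case
\[
\ord_Ex_i=\begin{cases}e\,\nu_\varphi&\text{if }\pi_i(E)=Z_\varphi,\\0&\text{otherwise.}\end{cases}
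\]
Here $e$ is the ratio of the ramification indices of $E$ and $Z_\varphi$ over the hyperplane, so it is independent of $i$.

Thus $(p,q)\mapsto\ord_Ex_{pq}$ takes at most two values in $\ZZ\nu_\varphi$. By \eqref{e:grid} it is the sum of a function of $p$ and a function of $q$. If both were nonconstant, their sum would take at least three values. So $\ord_Ex_{pq}$ depends on only one of the two indices.

The group $G$ permutes the divisors over a given hyperplane transitively, so the alternative depends only on $\varphi$. Let $\Phi_1$ be the set of facets for which the order is independent of $q$. For the remaining facets, forming a set $\Phi_2$, it is independent of $p$.

Both sets are nonempty. If $\Phi_2$ were empty, the functions $(x_{pq}/x_{pq'})^m\in k_1$ would be integral over $\CC[\beta]$. Their characteristic polynomials over $k_0$ would have coefficients in $\CC[\beta]\cap k_0=\CC$, so they would be constant. This contradicts Lemma \ref{l:distinct}. The same argument applies to $\Phi_1$.

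\emph{Step 2: a projector on $M_\QQ$.} Fix $(p_0,q_0)\in I$ and identify $x$ with $x_{p_0q_0}$. Write $n_1=|I_1|$, and put
\[
z^m=\Bigl(\prod_{q\in I_2}x_{p_0q}^m\Bigr)^{n_1}\prod_{\varphi\in\Phi_2}\beta_\varphi^{-n_\varphi\nu_\varphi(m)} .
\]
This is fixed by the stabilizer of $p_0$ in $G$, so it is a rational function on $\Spec S$.

We compute its order along a divisor $E$. If $E$ lies over a hyperplane of $\Phi_1$, then $\ord_Ez^m=n\ord_Ex^m$. If $E$ lies over a hyperplane of $\Phi_2$, the first factor has the same order as $\prod_ix_i^m$, so $\ord_Ez^m=0$ by \eqref{e:norm}. Along all other divisors the order is zero. Therefore
\[
\dv(z^m)=n\sum_{\varphi\in\Phi_1}\nu_\varphi(m)Z_\varphi .
\]
In particular $z^m$ is a unit on the torus. So $z^m=\mathrm{const}\cdot x^{nP(m)}$ for a linear map $P:M_\QQ\to M_\QQ$. It satisfies $\nu_\varphi P=\nu_\varphi$ for $\varphi\in\Phi_1$ and $\nu_\varphi P=0$ for $\varphi\in\Phi_2$. The $\nu_\varphi$ span $M_\QQ^\vee$, so $P$ is a projector. By Step 1 it is neither $0$ nor the identity.

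\emph{Step 3: the support consists of eigenvectors.} Take $d\log$ of the formula defining $z^m$, extend linearly in $m$, and evaluate at $m=\beta$. By \eqref{e:lagrangian} and $\nu_\varphi(\beta)=\beta_\varphi$, we obtain
\[
n\sum_mc_mx^m\,d\log x^{P(m)}=n\,d\beta_0-\sum_{\varphi\in\Phi_2}n_\varphi\,d\beta_\varphi .
\]
The right side is closed. Differentiating the left side gives $\sum c_mx^m\,(m\wedge P(m))=0$. So $m\wedge P(m)=0$ whenever $c_m\ne0$, and the support of $F$ lies in $\ker P\cup\operatorname{im}P$. It meets both subspaces, since it spans $M_\QQ$.
\end{proof}

This completes the proof of Theorem \ref{t:simple}. The same tools recover $F$ from its Mellin transform.

\begin{proposition}\label{p:torelli}
Let $F,F'\in U$ be primitive. If there is an $M$-equivariant isomorphism of $k$-algebras $\End_kH(F)\cong\End_kH(F')$, then $F$ and $F'$ lie in the same $\TT$-orbit.
\end{proposition}

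\begin{proof}
Choose one field $k_1$ for both polynomials. Symbols are unique, so the isomorphism preserves the gradings of Proposition \ref{p:diagonal}(3). It therefore identifies the two diagonal algebras and their minimal idempotents. With the resulting identification of index sets, $\xi_i/\xi_j=\xi_i'/\xi_j'$.

So $c=\xi_i'/\xi_i$ is independent of $i$. By \eqref{e:norm}, $c^n$ is constant, and hence $c\in\TT(\CC)$. Finally $F'(c\xi_i)=1=F(\xi_i)$ gives $F'(cx)=F(x)$.
\end{proof}

\section{Rigidity and finiteness}\label{s:rigidity}

We now apply Theorem \ref{t:simple} to the horizontal endomorphisms of a family. This gives the classification of families over a product and the description of $\NRL(\cM_\Delta)$. Finiteness then follows from a known boundedness theorem.

\subsection{Families over a product}
For a normalized family $F:B\to U^\circ$, let $\cE(B)$ be the $k$-algebra of horizontal endomorphisms of $F^*\cH_k$ on $B_k$. For each $p\in B(\CC)$, evaluation embeds $\cE(B)$ equivariantly in $\End_kH(F(p))$.

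\begin{lemma}\label{l:dichotomy}
Suppose $F(o)$ is primitive and indecomposable for some $o\in B$. Then $\cE(B)$ is $k$ or $\End_kH(F(o))$. In the second case $F$ is constant.
\end{lemma}

\begin{proof}
The first assertion is Theorem \ref{t:simple}. In the second case, evaluation at every point is bijective by a dimension count. On the dense open set where $F(p)$ is primitive, Proposition \ref{p:torelli} puts $F(p)$ in the $\TT$-orbit of $F(o)$. This orbit meets $U^\circ$ in a finite set.
\end{proof}

The algebra $\cE(B)$ has a topological description. Choose a finitely generated field $\kappa\subset\CC$ over which the varieties, points and maps under discussion are defined. Both $k$ and $\CC$ have the transcendence degree of the continuum over $\kappa$, so there is a $\kappa$-embedding $\iota:k\to\CC$. Put $b=\iota(\beta)\in M_\CC$.

Extension of scalars along $\iota$ turns $F^*\cH_k$ into $F^*\cH_b$, and it commutes with taking horizontal sections. By Lemma \ref{l:regular} and the Riemann--Hilbert correspondence \cite{Del70},
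\begin{equation}\label{e:commutant}
\cE(B)\otimes_{k,\iota}\CC\ \text{ is the commutant of the monodromy of }F^*\cH_b .
\end{equation}

\begin{theorem}\label{t:product}
Let $F:B_1\times B_2\to U^\circ$ be a normalized family. There is a decomposition $M_\QQ=Q_1\oplus Q_2$ such that $F(s,t)=F_1(s)+F_2(t)$, with $F_j$ supported in $Q_j$. One of the $Q_j$ may be zero.
\end{theorem}

\begin{proof}
Write the support of the general member as $\bigsqcup A_j$, with $M_\QQ=\bigoplus\QQ A_j$ and with as many nonempty parts as possible. It suffices to show that each corresponding summand of $F$ factors through $B_1$ or through $B_2$. By Lemma \ref{l:sum}, applied with the lattice $\ZZ A_j$, we may assume that the general member of $F$ is primitive and indecomposable.

Let $(o_1,o_2)$ be a general point, and suppose $F$ is not constant on $B_1\times\{o_2\}$. By Lemma \ref{l:dichotomy} and \eqref{e:commutant}, only scalars commute with the monodromy of $\pi_1(B_1)$. So $\pi_1(B_2)$ acts by scalars. By \eqref{e:commutant} again, $\cE(\{o_1\}\times B_2)$ is the full endomorphism algebra. Hence $F$ is constant on $\{o_1\}\times B_2$.

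Thus $F$ is constant on one of the two slices through a general point. Each alternative is a closed condition, so one of them holds at every point.
\end{proof}

\begin{corollary}\label{c:nrl}
The locus $\NRL(\cM_\Delta)$ is the union of the $\cM_{\Delta_1,\Delta_2}$ over the essential splittings of $\Delta$.
\end{corollary}

\begin{proof}
Take a map from a product of positive-dimensional varieties which is generically finite onto its image. After resolving singularities and passing to finite \'etale covers, it is a normalized family. Both summands in Theorem \ref{t:product} are then nonconstant. Their Newton polytopes form a splitting. It is essential, because a normalized polynomial with linearly independent support has no free coefficient.

Conversely, for an essential splitting, the preimage of $\cM_{\Delta_1,\Delta_2}$ in $U^\circ$ is a product of two positive-dimensional varieties, by Lemma \ref{l:sum}.
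\end{proof}

\begin{theorem}\label{t:homotopy}
Let $F,F':B\to U^\circ$ be homotopic normalized families with primitive general members. Suppose that $F$ is nonconstant and that its general member is indecomposable. Then $F'=\zeta\cdot F$ for some $\zeta\in\mu$.
\end{theorem}

\begin{proof}
The local systems of $F^*\cH_b$ and $F'^*\cH_b$ are isomorphic. By Lemma \ref{l:dichotomy}, their only endomorphisms are scalars. As in \eqref{e:commutant}, the horizontal maps $F^*\cH_k\to F'^*\cH_k$ therefore form a line, spanned by an isomorphism $\psi$.

The group $M$ preserves this line, so conjugation by $\psi$ is $M$-equivariant. By Proposition \ref{p:torelli}, $F'(p)\in\mu\cdot F(p)$ for general $p$. Since $B$ is irreducible, one element of $\mu$ serves for all $p$.
\end{proof}

\subsection{Shafarevich finiteness}
We use the following theorem of Javanpeykar and Litt \cite[\S3 and Theorem 4.2]{JL}. Let $X$ be a quasi-projective variety with a polarizable $\ZZ$-variation of Hodge structure whose period map is quasi-finite, and let $C$ be a smooth curve. Then all morphisms $C\to X$ occur in finitely many algebraic families $C\times T\to X$. For an immersive period map, see also \cite[\S2]{ELT}.

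\begin{lemma}\label{l:period}
The variety $U^\circ$ carries a polarizable $\ZZ$-variation of Hodge structure with immersive period map.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Choose $m_0\in M_\QQ$ with $0<\deg m_0<1$ and $0<\nu_\varphi(m_0)<1$ for all $\varphi$. Put $M'=M+\ZZ m_0$. The polynomial $h=1-F$ is nondegenerate for the convex hull $\tilde\Delta$ of $\Delta$ and $0$. Let $Y_F$ be its zero locus in $\Hom(M',\CC^*)$. The lowest weight parts $W_{N-1}H^{N-1}(Y_F)$ form a polarizable variation.

Let $\tilde S$ be the graded ring spanned by the $z^jx^m$ with $m\in j\tilde\Delta\cap M'$, and put $\tilde R=\tilde S/(zh,z\theta_\eta h)$. By Batyrev \cite{Bat}, the $\tilde R_j$ with $j\ge1$ are the graded pieces of the Hodge filtration on the primitive cohomology of $Y_F$. Interior monomials give classes of lowest weight. The Higgs field in the direction $\dot F$ is multiplication by $z\dot F$, up to a nonzero constant.

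We have $z=zh+zF=0$ in $\tilde R$. The choice of $m_0$ gives $\sigma\cap(m_0+M)=m_0+(\sigma\cap M)$. So the part of $\tilde R$ with exponents in $m_0+M$ is free of rank one over $S/(\theta_\eta F)$, generated by the interior monomial $zx^{m_0}$. Hence $\dot F$ kills this class only if it is some $\theta_\eta F$, that is, tangent to the $\TT$-orbit. No nonzero tangent vector of $U^\circ$ has this form.
\end{proof}

\begin{theorem}\label{t:finite}
Let $C$ be a smooth curve. Up to isomorphism, there are finitely many non-isotrivial morphisms $C\to\cM_\Delta$ whose image is not contained in $\NRL(\cM_\Delta)$.
\end{theorem}

\begin{proof}
Such a morphism is a $\mu$-torsor over $C$ with an equivariant map to $U^\circ$. There are finitely many torsors, and the map is determined by its restriction to one connected component. So it suffices to treat normalized families.

By Lemma \ref{l:period}, they occur in finitely many families $C\times T\to U^\circ$, and we may take $T$ smooth and connected. Write one of these as $F_1(s)+F_2(t)$. If $F_1$ is constant, all its members are isotrivial. If $F_2$ is constant, it has a single member. Otherwise all its members lie in $\NRL(\cM_\Delta)$.
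\end{proof}

\subsection{Examples and applications}

\begin{corollary}\label{c:smooth}
Suppose $\Delta$ is simple and is not a simplex. This holds if $\PP_\Delta$ is smooth and is not a projective space. Then $\NRL(\cM_\Delta)=\varnothing$, and each smooth curve carries only finitely many non-isotrivial families.
\end{corollary}

\begin{proof}
Suppose $\Delta_1,\Delta_2$ is a splitting. A vertex of $\Delta_1$ lies on at least $\dim\Delta_1$ edges of $\Delta_1$, and an edge joins it to each vertex of $\Delta_2$. As $\Delta$ is simple, it lies on exactly $\dim\Delta_1+\dim\Delta_2+1$ edges. So $\Delta_2$ is a simplex. By symmetry so is $\Delta_1$, and then so is $\Delta$, a contradiction.
\end{proof}

\begin{corollary}\label{c:projective}
Consider the moduli stack of simple normal crossing divisors $X+H_1+\dots+H_N$ in $\PP^{N-1}$, where $X$ is smooth of degree $d\ge2$ and the $H_i=\{x_i=0\}$ are hyperplanes. Its non-rigid locus consists of the divisors for which, after renumbering the coordinates,
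\[
X=\{f(x_1,\dots,x_r)+g(x_{r+1},\dots,x_N)=0\},\qquad 2\le r\le N-2 .
\]
\end{corollary}

\begin{proof}
This stack is $\cM_\Delta$, where $M=\{a\in\ZZ^N:d\mid\sum a_i\}$ and $\Delta$ is the simplex of monomials of degree $d$. A splitting is a partition of the variables into two sets. It is essential when both sets have at least two elements.
\end{proof}

\section{Quartic surfaces and cubic fourfolds}\label{s:quartic}

In this last section no transversality is assumed, and the Mellin transform is not available. We use the Jacobian ring instead. The two Kodaira--Spencer classes of a product family turn out to be annihilated by complementary spaces of linear forms. The Gauss--Manin connection then shows that the equation has no mixed terms.

Let $(d,N)$ be $(4,4)$ or $(3,6)$, and put $e=N/2$. In both cases $e(d-2)=d$.

\begin{theorem}\label{t:quartic}
Let $C$ and $T$ be smooth curves, and let $C\times T\to\cM_{d,N-2}$ be generically finite onto its image. Then every fibre is projectively equivalent to
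\[
f(x_1,\dots,x_e)+g(y_1,\dots,y_e)=0 .
\]
Near a general point $(s,t)$, the isomorphism class of $f$ depends only on $s$, and that of $g$ only on $t$. The locus $\NRL(\cM_{d,N-2})$ is the irreducible surface formed by all smooth sums of this shape.
\end{theorem}

A form is such a sum exactly when it is fixed by a conjugate of $\operatorname{diag}(1_e,\zeta1_e)$, where $\zeta$ is a primitive $d$-th root of unity. The group $\mathrm{GL}_N$ acts properly on smooth forms, so this is a closed condition. Binary quartics and ternary cubics each have one modulus, so the sums form a surface contained in the non-rigid locus. It remains to study a general fibre.

\subsection{Jacobian rings over a product}
We may shrink $C$ and $T$ to affine curves. The obstruction to defining the family by a form $F$ on a vector bundle lies in $H^2(C\times T,\mu_d)$. By the K\"unneth formula it vanishes on a product of finite \'etale covers, so we assume that $F$ exists.

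We work near a general point, in a local frame and with local coordinates $s,t$. Let $R$ be the quotient of the polynomial ring by the Jacobian ideal $J$ of $F$. It is Gorenstein with socle in degree $N(d-2)=2d$. The forms $u=\partial_sF$ and $v=\partial_tF$ are linearly independent in $R_d$.

We recall Griffiths' description of the cohomology \cite{Gri}; for cyclic covers see also \cite[\S\S1--2]{VZ}. For $j=0,1,2$ there is a polarizable complex variation of Hodge structure $\VV_j$ on $C\times T$. It is the primitive middle cohomology of the fibres if $j=0$, and an eigenspace in that of their cyclic covers of degree $d$ otherwise. It is spanned by the classes
\[
[P]=P\,\Omega/F^{(\deg P+N)/d},\qquad\deg P\equiv j\pmod d,
\]
where $\Omega$ is the contraction of the volume form with the Euler field. The Hodge filtration is the filtration by degree, with graded pieces $R_j,R_{j+d},\dots$. Up to nonzero constants, the Higgs field is multiplication by $u$ and $v$. If $uP=\xi(F)$ for a polynomial vector field $\xi$, reduction of the pole order gives
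\begin{equation}\label{e:reduction}
\nabla_s[P]=[\partial_sP-\dv\xi],
\end{equation}
where $\dv$ now denotes the divergence.

By Deligne's theorem \cite[Proposition 1.13]{Del87}, in the form given in \cite[\S3]{VZ}, each $\VV_j$ is a direct sum of external products $\mathbb A\boxtimes\mathbb B$ of variations on $C$ and on $T$.

\begin{lemma}\label{l:hodge}
Let $X=\Ann(u)_1$ and $Y=\Ann(v)_1$, where annihilators are taken in $R$.
\begin{enumerate}
\item We have $u^2=v^2=0$, $uv\ne0$ and $R_1=X+Y$.
\item Let $P$ be a local family of forms with $uP=vP=0$ in $R$, and write $uP=\xi(F)$. Then $\partial_sP-\dv\xi$ lies in $\Ann(v)$ if $\deg P=2$, and in $\Ann(u)$ if $\deg P=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variation $\VV_0$ has three Hodge pieces, and the outer ones have rank one. Consider the summand $\mathbb A\boxtimes\mathbb B$ containing $R_0$. Since $u$ and $v$ are nonzero, each factor has at least two Hodge pieces. So each has exactly two, both of rank one. This gives $u^2=v^2=0$ and $uv\ne0$.

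The remaining summands form a flat subbundle $\mathbb U$ of the middle Hodge type, and $\mathbb U=\Ann(u)_d\cap\Ann(v)_d$. If $P$ has degree $d$, then $[P]$ is a section of $\mathbb U$ plus a multiple of $[1]$. So the class of $\nabla_s[P]$ in $R_d$ lies in $\mathbb U+\CC u\subset\Ann(u)$.

The variation $\VV_1$ has only the two Hodge pieces $R_1$ and $R_{d+1}$. In each summand one factor thus has a single Hodge type, and the summand is killed by $u$ or by $v$. Hence $R_1=X+Y$.

Finally fix $t$. In each summand of $\VV_2$ take the product of $\mathbb A$ with the kernel of the Higgs field on $\mathbb B_t$. The sum of these is a subvariation on $C\times\{t\}$ whose top Hodge piece is $\Ann(v)_2$. If $P$ has degree $2$, then $[P]$ is a section of it, and so is $\nabla_s[P]$. By \eqref{e:reduction}, the latter lies in the top piece.
\end{proof}

Write $R_u=R/\Ann(u)$ and $R_v=R/\Ann(v)$. These rings are Gorenstein with socle in degree $d$.

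\begin{lemma}\label{l:linear}
We have $R_1=X\oplus Y$ with $\dim X=\dim Y=e$, and the ideals $\Ann(u)$ and $\Ann(v)$ are generated by $X$ and $Y$. The space $W$ of constant vector fields $\partial$ such that the polynomial $\partial F$ lies in $(X)$ has dimension $e$.

Choose bases $x_j$ of $X$ and $\partial_l$ of $W$, and write $\partial_lF=\sum_ja_{lj}x_j$. Then $u$ is a nonzero multiple of $\det a$ in $R$.
\end{lemma}

\begin{proof}
Let $e'$ be the codimension of $X$. Modulo $(X)$, the partial derivatives of $F$ span a space containing a regular sequence of length $e'$. So $R_u$ is a quotient of a complete intersection with socle degree $e'(d-2)$. This forces $e'\ge e$. The same holds for $Y$, and $X+Y=R_1$, so $e'=e$ and the sum is direct.

The complete intersection now has the same socle degree as its quotient $R_u$. Every nonzero ideal contains the socle, so the two rings are equal. This gives the assertions on $\Ann(u)$ and $W$, and the one on $\Ann(v)$ follows by symmetry.

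The ideals $J\subset(X)+J$ are both complete intersections, and the transition matrix between their generators has determinant $\det a$. By \cite[Corollary 2.3.10]{BH}, $\det a$ generates the annihilator of $XR$. This annihilator is $\Ann(\Ann(u))=uR$.
\end{proof}

\subsection{Vanishing of the mixed terms}

\begin{proof}[Proof of Theorem \ref{t:quartic}]
By Lemma \ref{l:linear} there is an identity of polynomials $u=c\det a+\eta(F)$, with $c\ne0$ and $\eta$ a linear vector field. Let $a^*$ be the adjugate matrix of $a$. Then
\[
x_iu=\xi_i(F),\qquad\text{where }\ \xi_i=c\sum_la^*_{il}\,\partial_l+x_i\eta .
\]
We extend the $x_i$ to local sections of the subbundle $X$.

Let $y$ be a local section of $Y$. Apply Lemma \ref{l:hodge}(2) to $P=x_iy$ and $\xi=y\xi_i$. Since $y=0$ in $R_v$, we find
\[
c\sum_la^*_{il}\,\partial_ly=x_i\lambda\quad\text{in }R_v,\qquad\text{where }\lambda=\partial_sy-\eta(y).
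\]
Multiply by $a_{ri}$ and sum over $i$. This gives
\[
c\,(\det a)\,\partial_ry=\lambda\,\partial_rF=0\quad\text{in }R_v .
\]
Since $uv\ne0$, the class of $\det a$ in $R_v$ is nonzero. So the constants $\partial_ry$ all vanish.

Take bases of $X$ and $Y$ as coordinates $(x,y)$. We have shown that $W$ is spanned by the $\partial/\partial x_l$. Hence $\partial F/\partial x_l\in(X)$, which means that $F$ has no monomial of degree exactly one in $x$. By symmetry it has none of degree exactly one in $y$. If $d=3$, this already says that $F=f(x)+g(y)$.

If $d=4$, we have $F=f(x)+h(x,y)+g(y)$ with $h$ of bidegree $(2,2)$. Take $\partial_l=\partial/\partial x_l$, so that
\[
a_{lj}\equiv\partial^2h/\partial x_l\partial x_j\pmod{(X)}.
\]
For a quadratic form $q(y)$, apply Lemma \ref{l:hodge}(2) to $P=x_ix_jq$ and $\xi=x_jq\,\xi_i$. Modulo $(X)$ we have $\partial_sP\equiv0$ and $\dv\xi\equiv c\,q\,a^*_{ij}$. So $q\,a^*_{ij}=0$ in $R_u$ for every $q$.

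The degree two part of $R_u$ is the space of all quadratic forms in $y$, and multiplication is a perfect pairing on it. Therefore $a^*\equiv0$ modulo $(X)$. As $a$ is a $2\times2$ matrix, $a\equiv0$ as well, and $h=0$.

In both cases $R$ is the tensor product of the Jacobian rings of $f$ and $g$. The class $u$ has degree $d$ and is killed by $X$, so it spans the socle of the first factor. Hence the Kodaira--Spencer class of $g$ in the direction $s$ is zero. In the same way, that of $f$ in the direction $t$ is zero.
\end{proof}

\end{document}
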